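\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}

\title{A weak maximum principle for the boundary element method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Galerkin method for the single layer equation obeys the maximum principle, up to a constant independent of the mesh size. No smoothness of the surface is needed: polyhedra, open screens and fractals are allowed.

It follows that the computed potential is quasi-optimal in the maximum norm on the whole space. The computed density is quasi-optimal in $L^1$ and, on quasi-uniform meshes, in $L^p$ for all $1\le p\le\infty$. None of the estimates contains a logarithmic factor.
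\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{single layer equation} on a surface $\Gamma\subset\R^3$,
\begin{equation*}
  V\phi(x):=\int_\Gamma\frac{\phi(y)}{|x-y|}\,d\sigma(y)=g(x),
  \qquad x\in\Gamma,
\end{equation*}
asks for the charge whose potential solves the Dirichlet problem in $\R^3\setminus\Gamma$ with datum $g$. The Galerkin boundary element method selects, in a space $X_h$ of piecewise polynomials, the unique $\phi_h$ such that
\begin{equation}\label{eq:gal}
  \Pi V\phi_h=\Pi g,
\end{equation}
where $\Pi$ is the orthogonal projection of $L^2(\sigma)$ onto $X_h$. The basic error estimate, which goes back to N\'ed\'elec and Planchard \cite{NP} and to Hsiao and Wendland \cite{HW}, is in the energy norm:
\begin{equation}\label{eq:cea}
  \|\phi-\phi_h\|_{H^{-1/2}}\lesssim\inf_{\chi\in X_h}\|\phi-\chi\|_{H^{-1/2}}.
\end{equation}
It bounds the error of the potential at points away from $\Gamma$, with a constant that blows up on $\Gamma$. The exact potential, on the other hand, is bounded everywhere by $\sup|g|$. The problem we consider is whether its approximation satisfies the \emph{weak maximum principle}
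\begin{equation}\label{eq:wmp}
  \|V\phi_h\|_{L^\infty(\R^3)}\le C\|g\|_{L^\infty(\Gamma)}
\end{equation}
with $C$ independent of the mesh size, and whether \eqref{eq:cea} holds in the norms of $L^1$ and $L^\infty$. By the Banach--Steinhaus theorem, \eqref{eq:wmp} is necessary for the method to converge uniformly for all continuous data.

For finite elements the analogue of \eqref{eq:wmp} was proved by Schatz \cite{Schatz} on polygons and by Leykekhman and Li \cite{LL} on convex polyhedra. For kernel interpolation on closed manifolds it is due to Hangelbroek, Narcowich and Ward \cite{HNW}. Less is known for boundary elements. Rannacher and Wendland \cite{RW1}, \cite{RW2} obtained maximum norm estimates for $\phi-\phi_h$ when $\Gamma$ is smooth and closed. On polyhedra, Faustmann and Melenk \cite{FM} proved sharp local estimates in $L^2$ for quasi-uniform meshes; see also \cite{HS} for polygons and \cite{FMM} for point values of the potential with curved elements. On fractal screens, convergence in Sobolev norms was established by Caetano, Chandler-Wilde, Gibbs, Hewett and Moiola \cite{CCGHM}. As far as we know, the problem above has remained open for surfaces with edges, even for piecewise constants on a cube or a flat square.

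We solve it for all Ahlfors regular sets of positive capacity, and for Riesz kernels as well as the Newtonian one. Let $n\ge2$, $0<\alpha\le2$, $\alpha<n$, and put
\begin{equation*}
  k(x)=|x|^{\alpha-n},\qquad
  V\phi(x)=\int_\Gamma k(x-y)\phi(y)\,d\sigma(y),\qquad x\in\R^n.
\end{equation*}
Here $\Gamma\subset\R^n$ is a compact set of positive diameter and $\sigma$ is a Borel measure on $\Gamma$ with
\begin{equation}\label{eq:reg}
  A^{-1}r^d\le\sigma(B(x,r))\le Ar^d
  \quad(x\in\Gamma,\ 0<r\le\diam\Gamma),
  \qquad
  \beta:=d+\alpha-n\in(0,2).
\end{equation}
In the case of a surface in $\R^3$ we have $\alpha=d=2$ and $\beta=1$.

A \emph{mesh} is a finite partition of $\Gamma$ into Borel sets $T$ of diameter $h_T>0$, each with a point $x_T\in T$ such that
\begin{equation}\label{eq:shape}
  \Gamma\cap B(x_T,\kappa h_T)\subset T
\end{equation}
for a fixed $\kappa\in(0,1]$. We write $h$ for the function equal to $h_T$ on $T$, and require that for some $\gamma\in[0,1)$
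\begin{equation}\label{eq:grad}
  h(y)\le A\,h(x)\Bigl(1+\frac{|x-y|}{h(x)}\Bigr)^{\gamma},
  \qquad x,y\in\Gamma.
\end{equation}
The trial space is $X_h=\bigoplus_T X_T$, where $X_T$ is a finite dimensional space of real functions on $T$ which contains the constants and satisfies
\begin{equation}\label{eq:space}
  \sup_T|\chi|+h_T\Lip\chi\le A\Bigl(\fint_{B_T}\chi^2\,d\sigma\Bigr)^{1/2},
  \qquad \chi\in X_T,\quad B_T=B(x_T,\kappa h_T/4).
\end{equation}
Piecewise constants always qualify, and so do polynomials of a fixed degree on shape regular flat simplices. Since $k$ is strictly positive definite, \eqref{eq:gal} has a unique solution $\phi_h\in X_h$ for each $g\in L^1(\sigma)$. We write $L^p=L^p(\sigma)$, and the constants implied by $\lesssim$ depend only on $n,\alpha,d,A,\kappa,\gamma$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:reg}--\eqref{eq:space}. For every $g\in L^\infty$ the solution of \eqref{eq:gal} satisfies
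\begin{equation}\label{eq:main1}
  \|V\phi_h\|_{L^\infty(\R^n)}+\|h^\beta\phi_h\|_{L^\infty}
  \lesssim\|\Pi g\|_{L^\infty}\lesssim\|g\|_{L^\infty}.
\end{equation}
If $1\le p\le\infty$, $\frac1p+\frac1{p'}=1$ and $g=V\phi$ with $\phi\in L^p$, then
\begin{equation}\label{eq:main2}
  \|h^{\beta/p'}(\phi-\phi_h)\|_{L^p}+\|h^{-\beta/p}V(\phi-\phi_h)\|_{L^p}
  \lesssim\inf_{\chi\in X_h}\|h^{\beta/p'}(\phi-\chi)\|_{L^p}.
\end{equation}
\end{theorem}

For the Laplace equation we deduce an error bound in terms of the modulus of continuity $\omega(u,t)=\sup_{|x-y|\le t}|u(x)-u(y)|$ of the exact solution. This solution need not be the potential of a measure, nor have finite energy.

\begin{theorem}\label{thm:unif}
Assume \eqref{eq:reg}--\eqref{eq:space} with $\alpha=2$, $n\ge3$. Let $u$ be continuous on $\R^n$, harmonic outside $\Gamma$ and vanishing at infinity, and let $g=u|_\Gamma$. Then
\begin{equation}\label{eq:unif}
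  \|u-V\phi_h\|_{L^\infty(\R^n)}
  \lesssim\inf_{\chi\in X_h}\|u-V\chi\|_{L^\infty(\R^n)}
  \lesssim\omega(u,\max h).
\end{equation}
\end{theorem}

Some comments on the scope of these statements follow.

\begin{itemize}
\item For $p=1$ the weight on the density in \eqref{eq:main2} is absent. For quasi-uniform meshes, that is for $\gamma=0$, it cancels, and we get
\begin{equation*}
  \|\phi-\phi_h\|_{L^p}\lesssim\inf_{\chi\in X_h}\|\phi-\chi\|_{L^p},
  \qquad 1\le p\le\infty.
\end{equation*}
There is no logarithmic loss at the endpoints, and $h$ need not be small.

\item By Wiener's criterion and \eqref{eq:reg}, every $g\in C(\Gamma)$ is the trace of a function $u$ as in Theorem \ref{thm:unif}. Thus the method converges uniformly on $\R^n$ for all continuous data.

\item No regularity theory for $V^{-1}$ is involved. For a flat disk at constant potential, for example, the density is not in $L^2$. It is in $L^p$ for $p<2$, and $u\in C^{1/2}$. On quasi-uniform meshes we thus obtain $\phi_h\to\phi$ in $L^p$ for $1\le p<2$, and an error $O(h^{1/2})$ for the potential, uniformly up to the rim.

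\item Condition \eqref{eq:grad} is of the slow growth type used in \cite{Hang}. It admits algebraic grading of any order towards any set $E$, namely $h\simeq\delta^{1-\gamma}(\delta+\dist(\cdot,E))^\gamma$ with $\delta>0$. Theorem \ref{thm:main} is false for $\gamma=1$ (see Remark \ref{rem:sharp}).

\item Quasi-optimality in the maximum norm carries over to sound-soft acoustic scattering (see Corollary \ref{cor:helm}).
\end{itemize}

The proof rests on a change of unknown. Let $G\psi=V(h^{-\beta}\psi)$ and $R=G(1+G)^{-1}$. On a surface, $R$ solves a transmission problem of Robin type with coefficient proportional to $1/h$. One has the identity
\begin{equation}\label{eq:key}
  \Pi G\psi+(1-\Pi)\psi=M(1+G)\psi,
  \qquad
  M:=\Pi R+(1-\Pi)(1-R).
\end{equation}
The operator $M$ is coercive in a weighted $L^2$ space, uniformly in the mesh. Moreover $R$ is sub-Markovian, and its kernel has a bounded moment of some positive order at the scale of the mesh. So the commutator of $M$ with a slowly varying cutoff is small, and this is enough to pass from $L^2$ to all $L^p$.

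\begin{remark}
The last step is a version of Wiener's lemma for localized operators. We adapt to graded meshes the commutator argument of Sj\"ostrand \cite{Sj}, with the exponent moved in small steps as in Shin and Sun \cite{SS} and Tessera \cite{Tes}.
\end{remark}

\begin{remark}
The logarithmic kernel, anisotropic elements, continuous trial functions and the hypersingular equation are not covered. The cells in our counterexample for $\gamma=1$ are disconnected, and we do not know whether \eqref{eq:wmp} holds for all shape regular triangulations of a polyhedron.
\end{remark}

\section{The proofs}\label{sec:proofs}

The upper bound in \eqref{eq:reg} holds, with a larger constant, for all balls of $\R^n$. Summing over dyadic annuli we get, for each fixed $s>0$,
\begin{equation}\label{eq:int}
  \int_{|x-y|\le r}|x-y|^{s-d}\,d\sigma(y)\le C_s r^s,
  \qquad x\in\R^n,\ r>0.
\end{equation}
As $k(x)=|x|^{\beta-d}$, the operator $V$ is bounded on each $L^p$, and potentials of bounded densities are continuous on $\R^n$. We shall work with the measure
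\begin{equation*}
  dm=h^{-\beta}d\sigma,\qquad m(T)\simeq m(B_T)\simeq h_T^{n-\alpha},
\end{equation*}
and denote by $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ the norm of $L^p(m)$ and the product of $L^2(m)$. All kernels are taken with respect to $m$. Thus $G$ has kernel $k(x-y)$. It is symmetric and positive semidefinite on $L^2(m)$, so that $R$ is well defined and symmetric, and $1-R=(1+G)^{-1}$.

Since $h$ is constant on cells, $X_h$ is stable under multiplication by powers of $h$, and $\Pi$ is an orthogonal projection in $L^2(m)$ too. By \eqref{eq:space} its kernel satisfies
\begin{equation}\label{eq:pi}
  |\Pi(x,y)|\lesssim\sum_T\frac{1_T(x)1_T(y)}{m(T)}.
\end{equation}
In particular $\|\Pi f\|_p\lesssim\|f\|_p$ for $1\le p\le\infty$.

The restriction $\alpha\le2$ is needed for the domination principle:

\begin{theorem}[{\cite[Theorems 1.27 and 1.29]{Land}}]\label{thm:dom}
Let $\mu,\nu$ be finite positive measures with compact support, with $\iint k(x-y)\,d\mu\,d\mu<\infty$, and let $c\ge0$. If $k*\mu\le c+k*\nu$ holds $\mu$-almost everywhere, then it holds on all of $\R^n$.
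\end{theorem}

Applied to the positive and negative parts of $\pm\phi\,\sigma$, it gives
\begin{equation}\label{eq:maxp}
  \|V\phi\|_{L^\infty(\R^n)}=\|V\phi\|_{L^\infty},\qquad\phi\in L^\infty.
\end{equation}

\begin{lemma}\label{lem:markov}
Let $U=c+k*\nu$ with $c,\nu$ as in Theorem \ref{thm:dom}, and let $f\in L^2(m)$. If $f\le U$ a.e., then $Rf\le U$ a.e. Moreover $R$ has a symmetric kernel with
\begin{equation}\label{eq:Rker}
  0\le R(x,y)\le k(x-y),\qquad\int R(x,y)\,dm(y)\le1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=(1-R)f$, so that $G\psi=Rf=f-\psi$. Almost everywhere on $\{\psi>0\}$ we have $G\psi\le U$, that is $G\psi^+\le G\psi^-+U$. The measure $\psi^+m$ has finite energy, so this inequality holds everywhere by Theorem \ref{thm:dom}. This is the first claim.

The choice $U=0$ shows that $R$ preserves positivity, and $U=1$ gives $R1\le1$. Finally $G-R=GR$ also preserves positivity, so $R$ has a kernel dominated by that of $G$.
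\end{proof}

It follows that $R$ is a contraction of every $L^p(m)$, and that the identities $R(1+G)=G$ and \eqref{eq:key} hold on these spaces. The lemma uses only that $h$ lies between two positive constants.

The next lemma says that $R$ acts at the scale of the mesh. We measure distances by
\begin{equation*}
  \rho(x,y)=1+\frac{|x-y|}{\min\{h(x),h(y)\}}.
\end{equation*}

\begin{lemma}\label{lem:moment}
There is $\epsilon\in(0,1)$, depending only on the constants in the hypotheses, such that
\begin{equation*}
  \int\rho(x,y)^\epsilon R(x,y)\,dm(y)\lesssim1\qquad\text{for a.e. }x\in\Gamma.
\end{equation*}
\end{lemma}

\begin{proof}
We construct a barrier. Fix a cell $T$ and place the origin at $x_T$. Let $r_j=2^jh_T$ and $B_j=\{|x|\le r_j\}$ for $0\le j\le J$, where $J\ge0$ is the least index with $r_J\ge\diam\Gamma$. Define $U_j=c_jV1_{B_j}$, with $c_j$ chosen so that $U_j(0)=1$. By \eqref{eq:reg} and \eqref{eq:int}, $c_j\simeq r_j^{-\beta}$.

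Fix $0<\eta<\min\{1,\beta,d-\beta\}$. From \eqref{eq:int} and the inequality
\begin{equation*}
  |k(x-y)-k(y)|\lesssim|x|^\eta\bigl(|x-y|^{\beta-\eta-d}+|y|^{\beta-\eta-d}\bigr)
\end{equation*}
we obtain the first of the bounds
\begin{equation}\label{eq:Uj}
  |U_j(x)-1|\lesssim(|x|/r_j)^\eta\quad\text{if }|x|\le r_j,
  \qquad
  0\le U_j(x)\lesssim(r_j/|x|)^\eta\quad\text{if }|x|\ge r_j.
\end{equation}
The second follows from \eqref{eq:int} if $|x|\le2r_j$, and from $k(x-y)\lesssim|x|^{\beta-d}$ on $B_j$ otherwise.

For $0<\theta\le\eta/2$ put
\begin{equation*}
  v=\sum_{j<0}2^{j\theta}+\sum_{j=0}^J2^{j\theta}(1-U_j),
  \qquad
  \psi=-h^\beta\sum_{j=0}^J2^{j\theta}c_j1_{B_j},
\end{equation*}
so that $v=c+G\psi$ with a constant $c>0$. For $x\in\Gamma$ let $i=i(x)$ be the least index with $x\in B_i$. Then $h(x)\lesssim r_i$ by \eqref{eq:grad}, and together with \eqref{eq:Uj} this gives
\begin{equation*}
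  \Bigl|v(x)-\sum_{-\infty<j<i}2^{j\theta}\Bigr|+|\psi(x)|
  \lesssim\sum_{j\ge0}2^{j\theta}2^{-\eta|i-j|}\lesssim2^{i\theta},
\end{equation*}
with constants independent of $\theta$. On the other hand $\sum_{j<i}2^{j\theta}=2^{i\theta}/(2^\theta-1)$. We can therefore fix $\theta$ so small that
\begin{equation*}
  f(x):=2^{i(x)\theta}\le v(x)+\psi(x)\quad\text{on }\Gamma,
  \qquad
  v\lesssim1\quad\text{on }T\subset B_0.
\end{equation*}
By Lemma \ref{lem:markov},
\begin{equation*}
  Rf\le R(v+\psi)=cR1+G\psi\le v.
\end{equation*}
For $x\in T$ we have $1+|x-y|/h(x)\le3\cdot2^{i(y)}$, whence
\begin{equation*}
  \int\bigl(1+|x-y|/h(x)\bigr)^\theta R(x,y)\,dm(y)\lesssim1
  \qquad\text{for a.e. }x\in T.
\end{equation*}
Finally, \eqref{eq:grad} with $x$ and $y$ exchanged yields $\rho(x,y)^{1-\gamma}\lesssim1+|x-y|/h(x)$, and we may take $\epsilon=(1-\gamma)\theta$.
\end{proof}

From now on $\zeta$ is a smooth radial function, positive in the open unit ball and zero outside, with $\int\zeta=1$, and $\zeta_t=t^{-n}\zeta(\cdot/t)$. By scaling, $k=c\int_0^\infty\zeta_t*\zeta_t\;t^{\alpha-1}dt$ with $c>0$, a decomposition of the kind used in \cite{FL}. Hence the energy is the integral of a square function:
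\begin{equation}\label{eq:sq}
  \langle Gf,f\rangle=c\int_0^\infty\!\int_{\R^n}
  \Bigl|\int\zeta_t(z-y)f(y)\,dm(y)\Bigr|^2dz\;t^{\alpha-1}dt,
  \qquad f\in L^2(m).
\end{equation}
By Plancherel's theorem the right hand side is a multiple of $\|fm\|^2_{\dot H^{-\alpha/2}(\R^n)}$. So for Lipschitz functions $Z$ with compact support we get, after mollifying $Z$,
\begin{equation}\label{eq:dual}
  |\langle f,Z\rangle|\lesssim\langle Gf,f\rangle^{1/2}\|Z\|_{\dot H^{\alpha/2}(\R^n)}.
\end{equation}

\begin{lemma}\label{lem:coer}
For all real $w\in L^2(m)$ we have $\langle Mw,w\rangle\gtrsim\|w\|_2^2$.
\end{lemma}

\begin{proof}
Write $a=\Pi w$ and $b=w-a$. As $R$ is symmetric, the mixed terms cancel:
\begin{equation*}
  \langle Mw,w\rangle=\langle Rw,a\rangle+\langle(1-R)w,b\rangle
  =\langle Ra,a\rangle+\langle(1-R)b,b\rangle.
\end{equation*}

Consider first $b$, which has mean zero on every cell. On the cells with $h_T\le t$ we subtract $\zeta_t(z-x_T)$ from $\zeta_t(z-y)$. Using then the Cauchy--Schwarz inequality, we find
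\begin{align*}
  \Bigl|\int\zeta_t(z-y)b(y)\,dm(y)\Bigr|^2
  &\lesssim\Bigl(t^{-n}\int_{|y-z|\le2t}|b|\min\{1,h/t\}\,h^{-\beta}d\sigma\Bigr)^2\\
  &\lesssim t^{d-2n}\int_{|y-z|\le2t}b^2\min\{1,h/t\}^2h^{-2\beta}d\sigma.
\end{align*}
We insert this in \eqref{eq:sq}. Since $0<\beta<2$,
\begin{equation*}
  \langle Gb,b\rangle\lesssim\int b^2h^{-2\beta}\int_0^\infty\min\{1,h/t\}^2t^{\beta-1}dt\,d\sigma
  \lesssim\|b\|_2^2.
\end{equation*}
Now $\|b\|_2^4\le\langle(1+G)b,b\rangle\langle(1+G)^{-1}b,b\rangle$ gives $\langle(1-R)b,b\rangle\gtrsim\|b\|_2^2$.

For $a$ we use bubble functions, as is customary in inverse estimates (see \cite{GHS}, \cite{CCGHM}). Let $a_T^2=\fint_{B_T}a^2d\sigma$, so that $\|a\|_2^2\simeq\sum_Th_T^{n-\alpha}a_T^2$ by \eqref{eq:space}. Extend $a|_T$ to $\R^n$ without increasing its supremum norm or its Lipschitz constant. Multiply the extension by a cutoff with values in $[0,1]$, equal to $1$ on $B_T$ and to $0$ outside $2B_T$, with Lipschitz constant $\lesssim h_T^{-1}$. Call the product $Z_T$, and let $Z=\sum_TZ_T$.

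By \eqref{eq:shape} the balls $2B_T$ are disjoint and $\Gamma\cap2B_T\subset T$. Therefore $\langle a,Z\rangle\gtrsim\|a\|_2^2$ and $\|Z\|_2\le\|a\|_2$. Moreover
\begin{equation*}
  \|Z\|^2_{\dot H^{\alpha/2}}\le2\sum_T\|Z_T\|^2_{\dot H^{\alpha/2}}
  \lesssim\sum_Th_T^{n-\alpha}a_T^2\simeq\|a\|_2^2.
\end{equation*}
The first inequality is clear for $\alpha=2$. For $\alpha<2$ it follows from the expression of the norm by differences, since at most two of the terms $Z_T(x)-Z_T(y)$ are nonzero. The second inequality follows by scaling.

Split $a=a_1+a_2$ with $a_1=(1-R)a$ and $a_2=Ra=Ga_1$. Then $\langle Ra,a\rangle=\langle Ga_1,a_1\rangle+\|a_2\|_2^2$, and \eqref{eq:dual} gives
\begin{equation*}
  \|a\|_2^2\lesssim\langle a_1,Z\rangle+\langle a_2,Z\rangle
  \lesssim\langle Ra,a\rangle^{1/2}\|a\|_2.
\end{equation*}
So $\langle Ra,a\rangle\gtrsim\|a\|_2^2$, and the lemma follows.
\end{proof}

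The passage to other exponents is provided by the following result, whose proof is deferred to Appendix \ref{sec:app}.

\begin{proposition}\label{prop:extra}
Let $\epsilon\in(0,1)$ and let $K$ be an integral operator on $\Gamma$ with
\begin{equation}\label{eq:K}
  |K(x,y)|\lesssim k(x-y),\qquad
  \int\bigl(|K(x,y)|+|K(y,x)|\bigr)\rho(x,y)^\epsilon\,dm(y)\lesssim1
\end{equation}
almost everywhere. If the inequality $\|w\|_p\lesssim\|(1-K)w\|_p$ holds on $L^p(m)$ for $p=2$, then it holds for all $2\le p\le\infty$, with a constant that depends on $\epsilon$ but not on $p$.
\end{proposition}

Together with the three lemmas, it yields an a priori estimate which contains Theorem \ref{thm:main}.

\begin{proposition}\label{prop:apriori}
For $1\le p\le\infty$ and $\psi\in L^p(m)$,
\begin{equation}\label{eq:apriori}
  \|\psi\|_p+\|G\psi\|_p\lesssim\|\Pi G\psi\|_p+\|(1-\Pi)\psi\|_p.
\end{equation}
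\end{proposition}

\begin{proof}
We have $M=1-K$ with $K=\Pi+R-2\Pi R$. The kernels of $\Pi$ and $R$ satisfy \eqref{eq:K}, by \eqref{eq:pi}, \eqref{eq:Rker} and Lemma \ref{lem:moment}. As for $\Pi R$, for $x\in T$ we have
\begin{equation*}
  |(\Pi R)(x,y)|\lesssim\fint_TR(x',y)\,dm(x')\lesssim(h_T+|x-y|)^{\alpha-n}
\end{equation*}
by \eqref{eq:int} and \eqref{eq:Rker}. Also $\rho(x,y)\lesssim\rho(x',y)$ for $x,x'\in T$, because $h_T/h(y)\lesssim\rho(x',y)$ by \eqref{eq:grad}. So the weighted integrals of $|(\Pi R)(x,y)|$ in $x$ and in $y$ are controlled by those of $R$. Thus $K$ and its adjoint $K^*$ satisfy \eqref{eq:K}. Lemma \ref{lem:coer} and Proposition \ref{prop:extra} now give
\begin{equation}\label{eq:Mp}
  \|w\|_p\lesssim\|Mw\|_p
\end{equation}
for $2\le p\le\infty$, and the same for $M^*$.

Let $1\le p<2$ and $f\in L^{p'}(m)$. By Lemma \ref{lem:coer} there is $v\in L^2(m)$ with $M^*v=f$. By \eqref{eq:int}, \eqref{eq:K} and Young's inequality, $K^*$ maps $L^r(m)$ into $L^s(m)$ whenever $0\le\frac1r-\frac1s<\frac\beta d$. Iterating $v=f+K^*v$ we find that $v\in L^{p'}(m)$, hence $\|v\|_{p'}\lesssim\|f\|_{p'}$. Since $\langle w,f\rangle=\langle Mw,v\rangle$, we conclude that \eqref{eq:Mp} holds for $1\le p<2$ as well.

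Finally take $w=(1+G)\psi$. Then $G\psi=Rw$ and $\psi=w-Rw$, so the left hand side of \eqref{eq:apriori} is at most $3\|w\|_p$. The claim follows from \eqref{eq:Mp} and \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:apriori} with $p=\infty$ to $\psi=h^\beta\phi_h\in X_h$, for which $G\psi=V\phi_h$ and $\Pi G\psi=\Pi g$. In view of \eqref{eq:maxp} and \eqref{eq:pi} this gives \eqref{eq:main1}.

Next take $\psi=h^\beta(\phi-\phi_h)$. Now $\Pi G\psi=0$, and $(1-\Pi)\psi=(1-\Pi)h^\beta(\phi-\chi)$ for every $\chi\in X_h$. Since $\|f\|_p=\|h^{-\beta/p}f\|_{L^p}$, estimate \eqref{eq:apriori} gives \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
By the maximum principle for harmonic functions, the norms in \eqref{eq:unif} may be computed on $\Gamma$. The first inequality follows from \eqref{eq:main1} for the datum $g-V\chi$.

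For the second, put $t=\max h$ and $\omega=\omega(u,t)$. Let $m_t,G_t,R_t$ be defined like $m,G,R$, with the constant $t$ in place of $h$; Lemma \ref{lem:markov} applies to them. The bounded density $\phi=t^{-\beta}(1-R_t)g$ satisfies $V\phi=R_tg$, so that
\begin{equation*}
  g-V\phi=t^\beta\phi=(1-R_t)g.
\end{equation*}
By \eqref{eq:main2} with $p=\infty$ there is $\chi\in X_h$ with $\|V(\phi-\chi)\|_{L^\infty}\lesssim\|t^\beta\phi\|_{L^\infty}$. So it suffices to prove
\begin{equation}\label{eq:goal}
  \|(1-R_t)g\|_{L^\infty}\lesssim\omega.
\end{equation}

We have $|u-u*\zeta_t|\le\omega$. The Laplacian of $u*\zeta_t$ is $O(t^{-2}\omega)$ and vanishes where $\dist(x,\Gamma)>t$. By Liouville's theorem $u*\zeta_t=k*F$, where $F$ is a fixed multiple of this Laplacian. By \eqref{eq:reg} the function $F_0=\zeta_{4t}*m_t$ is $\gtrsim t^{-2}$ where $\dist(x,\Gamma)\le t$, hence $|F|\le C\omega F_0$. Lemma \ref{lem:markov}, applied to $f=U=k*(C\omega F_0\pm F)$, gives
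\begin{equation*}
  |(1-R_t)(k*F)|\le C\omega\,(1-R_t)(k*F_0).
\end{equation*}
Since $k$ is superharmonic, and harmonic outside the origin, $0\le k-k*\zeta_{4t}\le k\,1_{B(0,4t)}$. Together with \eqref{eq:int} this shows that $k*F_0=G_t1-e$ with $0\le e\lesssim1$. Therefore
\begin{equation*}
  (1-R_t)(k*F_0)=R_t1-(1-R_t)e\lesssim1,
\end{equation*}
which proves \eqref{eq:goal}.
\end{proof}

The Helmholtz equation can now be treated by the perturbation theory of projection methods (see e.g.\ \cite{Kress}). Let $V_\lambda$ be defined like $V$ with the kernel $k_\lambda(x)=e^{i\lambda|x|}/|x|$, $\lambda>0$, and complexify all the spaces. By an \emph{outgoing solution} we mean a continuous function on $\R^3$ which solves $\Delta v+\lambda^2v=0$ outside $\Gamma$ and satisfies the Sommerfeld condition.

\begin{corollary}\label{cor:helm}
Let $n=3$, $\alpha=2$, assume \eqref{eq:reg}, and suppose that the only outgoing solution vanishing on $\Gamma$ is zero. There are $h_0,C>0$, depending only on $\Gamma,\sigma,\lambda,A,\kappa,\gamma$, with the following property. If \eqref{eq:shape}--\eqref{eq:space} hold and $\max h\le h_0$, then for each $g\in C(\Gamma)$ the equation $\Pi V_\lambda\phi_h=\Pi g$ has a unique solution $\phi_h\in X_h$, and the outgoing solution $v$ with trace $g$ satisfies
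\begin{equation*}
  \|v-V_\lambda\phi_h\|_{L^\infty(\R^3)}\le C\inf_{\chi\in X_h}\|g-V_\lambda\chi\|_{L^\infty}.
\end{equation*}
The right hand side tends to zero with $\max h$.
\end{corollary}

\begin{proof}
For $f\in C(\Gamma)$ let $u_f$ be its harmonic extension vanishing at infinity. Fix $\vartheta\in C_c^\infty(\R^3)$ equal to $1$ near $\Gamma$, and set
\begin{equation*}
  Ef=\vartheta u_f+\frac1{4\pi}\,k_\lambda*\bigl(\lambda^2\vartheta u_f+2\nabla\vartheta\cdot\nabla u_f+u_f\Delta\vartheta\bigr).
\end{equation*}
Then $(\Delta+\lambda^2)Ef=\Delta u_f$ in the sense of distributions. Hence $Ef$ is an outgoing solution, and $EV\chi=V_\lambda\chi$ for $\chi\in X_h$. The function in parentheses has a fixed compact support and is bounded by a multiple of $\sup|f|$. So $E$ is bounded from $C(\Gamma)$ to $L^\infty(\R^3)$, and $Ef|_\Gamma=f+Sf$ with $S$ compact on $C(\Gamma)$. If $f+Sf=0$, then $Ef=0$, so $\Delta u_f=0$ and $f=0$. Thus $1+S$ is invertible, and $v=Ef$ with $f=(1+S)^{-1}g$.

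Let $P$ send a datum in $C(\Gamma)$ to the trace of its Galerkin potential for the Laplace equation. It is a projection onto $VX_h$, and $P$ and $\Pi$ have the same null space in $C(\Gamma)$. By Theorems \ref{thm:main} and \ref{thm:unif}, $P$ is uniformly bounded and tends strongly to the identity as $\max h\to0$. Hence $\|S-PS\|\to0$, and $1+PS$ has a uniformly bounded inverse for small $\max h$. In terms of $f_h=V\phi_h$ the discrete equation reads $(1+PS)f_h=Pg$. It has exactly one solution, which lies in the range of $P$, and $(1+PS)(f-f_h)=f-Pf$. Therefore, in the norm of $C(\Gamma)$,
\begin{equation*}
  \|f-f_h\|\le C\inf_{\chi\in X_h}\|f-V\chi\|.
\end{equation*}
Since $(1+S)(f-V\chi)=g-V_\lambda\chi$, this infimum is comparable to the one in the statement, and it tends to zero by Theorem \ref{thm:unif}. Applying $E$ to $f-f_h$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
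Estimate \eqref{eq:main1} fails for $\gamma=1$, already for piecewise constants with $n=3$, $\alpha=d=2$. Let $\nu_t$ be the uniform probability on the sphere $|x|=1/t$, so that $k*\nu_t(x)=\min\{t,1/|x|\}$. For a small $\tau>0$ put
\begin{equation*}
  \mu_j=\tfrac23\nu_{16^j}+\tfrac13\nu_{(1+\tau)16^{j+1}},
  \qquad
  \sigma_N=\sum_{j=0}^N16^{-2j}\mu_j,
\end{equation*}
and take as cells the supports of $\mu_0,\dots,\mu_N$. Then $h(x)\simeq|x|$, and \eqref{eq:reg}--\eqref{eq:space} hold with $\gamma=1$ and constants independent of $N$.

For $-3\le z\le-\frac32$ define $W_z$ by $W_z(1/|x|)=\sum_{j\in\mathbb Z}(z/16)^j\,k*\mu_j(x)$. Then $W_z(16t)=zW_z(t)$, so the mean of this potential with respect to $\mu_i$ is $z^ia(z)$, where
\begin{equation*}
  a(z)=\tfrac23W_z(1)+\tfrac z3W_z(1+\tau).
\end{equation*}
At $\tau=0$, summing the geometric series gives
\begin{equation*}
  W_z(1)=\frac{10(z+8)}{(z-1)(16-z)}\ne0,\qquad a(z)=\frac{z+2}3\,W_z(1).
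\end{equation*}
By continuity we can fix $\tau>0$ and $z\in(-3,-\frac32)$ with $a(z)=0$ and $W_z(1)\neq0$.

The energy norm of $\mu_j$ is $O(4^j)$, so $\mu=\sum_{j\ge0}(z/16)^j\mu_j$ converges in that norm. Its potential $g$ differs from $W_z(1/|x|)$ by a bounded function, hence $\Pi g$ is bounded uniformly in $N$. The Galerkin measures $\phi_h\sigma_N$ are the energy projections of $\mu$ onto the span of $\mu_0,\dots,\mu_N$, and so converge to $\mu$. Consequently
\begin{equation*}
  \lim_{N\to\infty}\int V\phi_h\,d\nu_{16^i}=z^iW_z(1)+O(1)
\end{equation*}
for each $i\ge0$, with $O(1)$ uniform in $i$. Thus $\|V\phi_h\|_{L^\infty(\R^3)}\to\infty$ as $N\to\infty$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:extra}}\label{sec:app}

Let $\ell=1/(1-\gamma)$, fix $r>1$ with $r(d-\beta)<d$, and put
\begin{equation*}
  a=\ell\beta r',\qquad\delta_0=\min\{1/r',\,\epsilon/(2a)\}.
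\end{equation*}
Assuming the inequality for some $p\ge2$, we prove it for all $q\le\infty$ such that $0<\delta:=\frac1p-\frac1q\le\delta_0$. Any exponent in $[2,\infty]$ is then reached in at most $1+1/\delta_0$ steps. Below $L\ge1$ is a large parameter, and the implied constants do not depend on it.

We first pass to a coarser scale. The function
\begin{equation*}
  H(x)=\sup_{y\in\Gamma}\bigl(Lh(y)-\tfrac1{20}|x-y|\bigr),\qquad x\in\Gamma,
\end{equation*}
is $\frac1{20}$-Lipschitz. By \eqref{eq:grad} and the bound $\sup_{t\ge0}\bigl(AL(1+t)^\gamma-\frac t{20}\bigr)\lesssim L^\ell$, it satisfies
\begin{equation}\label{eq:H}
  Lh\le H\lesssim L^\ell h.
\end{equation}
Let $K_0$ be the restriction of the kernel $K$ to the set
\begin{equation*}
  \Omega=\bigl\{(x,y):|x-y|\le\min\{H(x),H(y)\}\bigr\},
\end{equation*}
and let $M_0=1-K_0$. Outside $\Omega$ we have $\rho>L$, so \eqref{eq:K} and Schur's test give
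\begin{equation}\label{eq:tail}
  \|(K-K_0)w\|_s\lesssim L^{-\epsilon}\|w\|_s,\qquad1\le s\le\infty.
\end{equation}
For all large $L$ our assumption therefore implies
\begin{equation}\label{eq:M0}
  \|v\|_p\lesssim\|M_0v\|_p,\qquad v\in L^p(m).
\end{equation}

By Vitali's lemma there are finitely many points $y_j\in\Gamma$ such that, with $H_j=H(y_j)$, the balls $B(y_j,H_j)$ cover $\Gamma$ and the balls $B(y_j,H_j/5)$ are disjoint. On $E_j=\Gamma\cap B(y_j,5H_j)$ we have $H\simeq H_j$. A comparison of volumes then shows that the sets $E_j$ have bounded overlap. Put
\begin{equation*}
  \eta_j(x)=\bigl(2-|x-y_j|/H_j\bigr)_+,
  \qquad\text{so that}\qquad
  1\le\max_j\eta_j\le\sum_j\eta_j\lesssim1\quad\text{on }\Gamma.
\end{equation*}
Let $w\in L^q(m)$ and $v=\eta_jw$. Both $v$ and $K_0v$ vanish outside $E_j$.

Next we prove the inequality for $v$, with a loss which is a small power of $L$. Write $\mu_j=H_j^{d-\beta}$. By \eqref{eq:H} we have $dm\lesssim L^{\ell\beta}H_j^{-\beta}d\sigma$ on $E_j$. Hence \eqref{eq:int} gives, for $x\in E_j$,
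\begin{equation}\label{eq:Ej}
  m(E_j)\lesssim L^{\ell\beta}\mu_j,
  \qquad
  \int_{E_j}k(x-y)^r\,dm(y)\lesssim L^{\ell\beta}\mu_j^{1-r}.
\end{equation}
By \eqref{eq:K} and \eqref{eq:Ej}, the rows and columns of $K_0$ restricted to $E_j\times E_j$ have norm $\lesssim1$ in $L^1(m)$ and norm $\lesssim L^{\ell\beta/r}\mu_j^{-1/r'}$ in $L^r(m)$. By H\"older's inequality their norm in $L^{1/(1-\delta)}(m)$ is $\lesssim L^{\ell\beta\delta r'/r}\mu_j^{-\delta}$. Young's inequality for kernels yields
\begin{equation*}
  \|K_0v\|_q\lesssim L^{\ell\beta\delta r'/r}\mu_j^{-\delta}\|v\|_p.
\end{equation*}
On the other hand, by \eqref{eq:M0}, \eqref{eq:Ej} and H\"older's inequality on $E_j$,
\begin{equation*}
  \|v\|_p\lesssim\|M_0v\|_p\lesssim L^{\ell\beta\delta}\mu_j^{\delta}\|M_0v\|_q.
\end{equation*}
Since $v=M_0v+K_0v$ and $1+r'/r=r'$, we obtain
\begin{equation}\label{eq:loc}
  \|\eta_jw\|_q\lesssim L^{a\delta}\|M_0(\eta_jw)\|_q\le L^{\epsilon/2}\|M_0(\eta_jw)\|_q.
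\end{equation}

To put the pieces together we use the commutator formula
\begin{equation*}
  M_0(\eta_jw)(x)-\eta_j(x)M_0w(x)
  =\int K_0(x,y)\,[\eta_j(x)-\eta_j(y)]\,w(y)\,dm(y)=:C_jw(x).
\end{equation*}
For $(x,y)\in\Omega$ only boundedly many of the differences $\eta_j(x)-\eta_j(y)$ are nonzero, and for these indices $H_j\gtrsim\min\{H(x),H(y)\}$. Therefore
\begin{equation*}
  \sum_j|\eta_j(x)-\eta_j(y)|\lesssim\frac{|x-y|}{\min\{H(x),H(y)\}}
  \le\min\Bigl\{1,\frac{\rho(x,y)}L\Bigr\}\le L^{-\epsilon}\rho(x,y)^\epsilon.
\end{equation*}
By \eqref{eq:K} and Schur's test,
\begin{equation*}
  \Bigl\|\sum_j|C_jw|\Bigr\|_q\lesssim L^{-\epsilon}\|w\|_q.
\end{equation*}
We now take the $\ell^q$ norm of \eqref{eq:loc} with respect to $j$, and use \eqref{eq:tail} to return from $M_0$ to $1-K$. The result is
\begin{equation*}
  \|w\|_q\lesssim L^{\epsilon/2}\|(1-K)w\|_q+L^{-\epsilon/2}\|w\|_q.
\end{equation*}
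For $L$ large enough, independently of the mesh, the last term is absorbed by the left hand side. This proves the inequality for the exponent $q$. \qed

\end{document}
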